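\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\sg}{\sigma}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\UU}{\mathcal U}
\newcommand{\GG}{\mathcal G}
\newcommand{\SM}{\mathcal{SM}}
\newcommand{\NR}{\mathrm{NR}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\inn}{\mathrm{in}}

\title{A short proof of the second order expansion\\ of the separatrix map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guardia, Kaloshin and Zhang \cite{GKZ} expanded Treschev's separatrix map to
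second order, away from resonances, for trigonometric perturbations of a priori
unstable systems. We give a short, self-contained proof of this expansion. The
unperturbed Hamiltonian is never put in symplectic normal form: the Morse lemma
and one explicit division lemma replace Moser's theorem. For a $C^s$
perturbation we need $s+8$ derivatives of the unperturbed Hamiltonian instead of
$8s+2$. A few details of the original statement have to be amended, as we show
by examples.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper gives an elementary proof of the main result of \cite{GKZ}, the second
order expansion of the separatrix map. The map goes back to Zaslavskii and
Filonenko \cite{ZF} and, outside the Hamiltonian setting, to Shilnikov
\cite{Shi}. Treschev \cite{Tre} constructed it for multidimensional a priori
unstable systems and computed it to first order. See \cite{PT} for a survey and
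\cite{DT} for its use in Arnold diffusion.

The second order matters when the map is iterated $\eps^{-2}$ times. On that time
scale the terms of order $\eps$ in the actions produce the variance of a limiting
diffusion process, and the terms of order $\eps^2$ enter its drift. This is how
the expansion is used in \cite{KZZ}. An expansion of the same type for the
restricted three body problem was obtained recently in \cite{GKMR}.

The derivations in \cite{Tre,GKZ,GKMR} all begin with Moser's normal form
\cite{Mos}. In \cite{GKZ} its finitely smooth version is taken from the
symplectic Sternberg theorem of \cite{BLW}. The nonlinear normal form is then
carried through the cohomological equations, the gluing maps and the final change
of variables. Two observations allow us to do without it.
\begin{itemize}
\item Only the actions are needed to second order. Their unperturbed values, $I$
and $H_0$, are exact first integrals in every chart, symplectic or not.
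\item The angles are needed only up to $\eps|\log\eps|$. An orbit spends a time
$\OO(|\log\eps|)$ at energies $\OO(\eps)$-close to that of the saddle. So it is
enough to know the unperturbed flow \emph{on} the separatrices, where it is
linearized by a quadrature.
\end{itemize}

\subsection{The case of a rotor and a pendulum}

Let $H_0=\frac12I^2+\frac12p^2+\cos q-1$ be perturbed by $\eps$ times a
trigonometric polynomial in the rotor angle and time. Near each separatrix there
are canonical coordinates $(\eta,\xi,h,\tau)$, where $\eta$ is close to $I$, $h$ is
close to $H_0$, and $\tau$ is time along the separatrix. Put
$w=h^*-\frac12(\eta^*)^2$. Away from finitely many resonances, and for
$\eps^2\lesssim|w|\lesssim\eps$, a passage by the saddle of integer duration
$\bar t$ is given by
\begin{align*}
(\eta^*,h^*)&=(\eta,h)-\eps M_1+\eps^2M_2+\OO(\eps^3\log\eps),\\
(\xi^*,\tau^*)&=(\xi,\tau+\bar t\,)+(-\eta^*,1)\log\frac{|w|}{32}+\OO(\eps\log\eps).
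\end{align*}
Here $M_1,M_2$ are smooth functions of $(\eta^*,\xi,h^*,\tau)$. At $w=0$ the
function $M_1$ is the gradient in $(\xi,\tau)$ of the Melnikov potential.

\subsection{The set up}

Let $\T=\R/\Z$ and let $\mathcal D\subset\R^n$ be open and bounded. Consider
\[
H_\eps=H_0(I,p,q)+\eps H_1(I,\varphi,p,q,t,\eps),
\qquad \omega=dI\wedge d\varphi+dp\wedge dq .
\]
Here $I$ is near $\overline{\mathcal D}$, $(\varphi,t)\in\T^{n+1}$, and $(p,q)$ lies
in an open subset of the plane or of the cylinder. We write $X_G$ for the
Hamiltonian field of $G$ and $\{F,G\}=X_GF$, with $\{\varphi_j,I_j\}=\{q,p\}=1$.
\begin{itemize}
\item[\textbf{H1}] For some $s\ge6$, $H_1$ is $C^s$ in all its arguments and $H_0$
is $C^{s+8}$.
\item[\textbf{H2}] Each $H_0(I,\cdot,\cdot)$ has a non-degenerate saddle with two
homoclinic loops $\gamma^\pm(I)$, all depending continuously on $I$.
\end{itemize}
These follow from the hypotheses of \cite{GKZ}, where $H_0$ is $C^{8s+2}$ and the
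orientation of the loops is prescribed. As in \cite{Tre,GKZ}, we move the saddle
to $p=q=0$ by a translation, made canonical by adding a function of $(I,p,q)$ to
$\varphi$. Afterwards $H_0$ is $C^{s+7}$, and $H_1$ keeps its regularity and its
harmonics.

\section{The separatrix map: Treschev's construction}

For $\sg=\pm$ let $\gamma^\sg(I,t)$ be the loop parametrized by time. The origin
of time is fixed in \eqref{eq:loop} below. Let $\Omega^\sg$ be a thin
neighbourhood of $\{(I,\varphi,\gamma^\sg(I,t)):|t|<\tau_0\}$, where $\tau_0$ is as
large as we please.

Suppose that an orbit of $H_\eps$ starts at time $0$ from $z\in\Omega^\sg$, follows
$\gamma^\sg$ to the saddle, passes by it once, and lies in $\Omega^{\sg^*}$ at an
integer time $\bar t$. The \emph{separatrix map} $\SM_\eps$ sends $z$ to this
endpoint. Requiring both ends to lie in given fundamental domains of the time one
map determines $\bar t$. We leave $\bar t$ free, and so cover every such choice.

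Treschev's formulas \cite{Tre} give $\SM_\eps$, resonances included, with errors
$\eps^{5/4}\log^2\eps$ in the actions and $\eps^{7/8}\log^2\eps$ in the angles. We
do not use them, but the same auxiliary functions appear.

\subsection{The auxiliary functions}

Let $\pm\la(I)$, with $\la>0$, be the eigenvalues of the saddle, and put
\[
E(I)=H_0(I,0,0),\qquad \nu=\pa_IE,\qquad \rho(\eta,h)=\frac{h-E(\eta)}{\la(\eta)}.
\]
On phase space, $\rho$ stands for $\rho(I,H_0)$. Define
\begin{gather*}
\chi^\sg(I,t)=\int_{-\infty}^t\big(\pa_IH_0(I,\gamma^\sg(I,u))-\nu(I)\big)\,du,
\qquad \mu^\sg(I)=\chi^\sg(I,+\infty),\\
\frac1{\kappa^\sg(I)}=\lim_{t\to+\infty}e^{2\la t}
\big|\det\big(\gamma^\sg(I,-t),\gamma^\sg(I,t)\big)\big|,\qquad
\Phi^\sg(I,r)=r\log\kappa^\sg(I)-\oint_{\gamma^\sg(I)}p\,dq .
\end{gather*}
Differentiating $H_0(I,\gamma^\sg)=E$ in $I$ gives
$\dot q\,\pa_Ip-\dot p\,\pa_Iq=\nu-\pa_IH_0$ along the loop. The integral of the
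left side is $\pa_I\oint p\,dq$. Hence
\begin{equation}\label{eq:Phi}
\pa_1\Phi^\sg=\mu^\sg+r\,\pa_I\log\kappa^\sg,\qquad \pa_2\Phi^\sg=\log\kappa^\sg .
\end{equation}

\section{Perturbations with finitely many harmonics}

From now on $H_1$ is a trigonometric polynomial in $(\varphi,t)$, with harmonics in
a finite set $\mathcal N\subset\Z^{n+1}$. Let
$\mathcal K=\{0\}\cup\mathcal N\cup(\mathcal N+\mathcal N)$. The \emph{non-resonant
zone} is
\[
\NR_\beta=\{I\in\overline{\mathcal D}:\ |k\cdot(\nu(I),1)|\ge\beta
\ \text{ for all }k\in\mathcal K\setminus\{0\}\}.
\]

Put $L=|\log\eps|$. A function of $(\eta,\xi,h,\tau)$ is $\OO^*(b)$ if it is bounded
by a constant times $b$, together with its derivatives of order at most $s-5$ in
the variables
\begin{equation}\label{eq:zeta}
\zeta(\eta,\xi,h,\tau)=\big(L\eta,\ \xi,\ \log|\rho(\eta,h)|,\ \tau\big).
\end{equation}
Constants never depend on $\eps$ or $\bar t$. Bounds in the ordinary $C^m$ norm
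are written $\OO_{C^m}$.

\subsection{The expansion in the non-resonant regime}

Let $w(\eta,h)$ be any $C^s$ function with $w=\rho+\OO(\rho^2)$. The simplest choice
is $w=\rho$. The choice in \cite{GKZ} is the solution of $h=E(\eta)+g(\eta,w)$,
where $g(\eta,r)=\la(\eta)r+\OO(r^2)$ is Moser's normal form. Both are covered.

\begin{theorem}\label{thm:main}
Assume \textbf{H1} and \textbf{H2}, and fix $\beta>0$ and $0<c<1$. There are
$C^{s-4}$ functions $M_i^\sg=(M_i^{\sg,\eta},M_i^{\sg,h})$, $i=1,2$, independent of
$\eps$, and for all small $\eps>0$ there are $C^{s-4}$ coordinates
$(\eta,\xi,h,\tau)$ on $\Omega^\pm$, over a neighbourhood of $\NR_\beta$, with the
following properties.
\begin{itemize}
\item $\omega=d\eta\wedge d\xi+dh\wedge d\tau$.
\item Up to errors $\OO_{C^{s-4}}(\eps)$ one has $\eta=I$, $h=H_0$ and
$\xi+\nu(\eta)\tau=\varphi+f(I,p,q)$, where $f$ is $C^s$ and
$f(I,\gamma^\sg(I,t))=-\chi^\sg(I,t)$.
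\item Let $\sg$, an integer $\bar t$ and $(\eta^*,\xi,h^*,\tau)$ be given. Write
$w=w(\eta^*,h^*)$ and suppose that
\begin{equation}\label{eq:domain}
\eta^*\in\NR_\beta,\quad c\,\eps^2<|w|<c^{-1}\eps,\quad |\tau|<c^{-1},\quad
c<|w|e^{\la(\eta^*)\bar t}<c^{-1}.
\end{equation}
Then $\SM_\eps(\eta,\xi,h,\tau)=(\eta^*,\xi^*,h^*,\tau^*)$ for a unique
$(\eta,h,\xi^*,\tau^*)$, and
\begin{align*}
\eta^*&=\eta-\eps M_1^{\sg,\eta}+\eps^2M_2^{\sg,\eta}+\mathbf R^\eta,\\
\xi^*&=\xi+\pa_1\Phi^\sg(\eta,w)
 +\pa_\eta w\,\big[\log|w|+\pa_2\Phi^\sg(\eta^*,w)\big]+\OO^*(\eps L),\\
h^*&=h-\eps M_1^{\sg,h}+\eps^2M_2^{\sg,h}+\mathbf R^h,\\
\tau^*&=\tau+\bar t+\pa_hw\,\big[\log|w|+\pa_2\Phi^\sg(\eta^*,w)\big]+\OO^*(\eps L).
\end{align*}
The $M_i^\sg$ and the remainders are functions of $(\eta^*,\xi,h^*,\tau)$, and
\begin{equation}\label{eq:rem}
\mathbf R^\eta=\OO^*(\eps^3L),\qquad
\mathbf R^h=\nu(\eta^*)\cdot\mathbf R^\eta+\OO^*(\eps^3).
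\end{equation}
\end{itemize}
\end{theorem}

The proof is completed in Section \ref{sec:proof}, where we also express
$M_1^\sg$ through the splitting potential.

\begin{remark}\label{rem:compare}
This is Theorem 3.1 of \cite{GKZ} (we refer to the arXiv version), under weaker
hypotheses and on a larger domain. The range of $w$ there is
$c^{-1}\eps^{1+a}<|w|<c\eps$, with $0<a\le1$. Our wording differs in four places,
in each of which the printed statement cannot hold literally.
\begin{enumerate}
\item We omit $k=0$ from the definition of $\NR_\beta$, which would otherwise be
empty.
\item In \cite{GKZ} the error $\OO(\eps)$ is included in $f$, and $f$ is said to be
independent of $\varphi$ and to be $\OO(w+\eps)$. The error must be allowed to
depend on $\varphi$. The bound holds exactly when $\chi^\sg\equiv0$, as for a rotor
and a pendulum, and then it follows from our statement. In all cases our $f$ tends
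to $0$ at the saddle, as $t\to-\infty$.
\item The bound printed for $\mathbf R^h$ is $\eps^3$, while the computation in
the proof of \cite[Lemma 7.2]{GKZ} gives $\eps^3L$. The logarithm cannot be removed.
By \eqref{eq:rem} it is absent from the equation for $h-E(\eta)$.
\item The number of derivatives controlled in the remainders is not specified in
\cite{GKZ}. Already the first derivative in $h^*$ needs a weight, which
\eqref{eq:zeta} provides.
\end{enumerate}
Items 2--4 are justified in Appendix \ref{sec:app}. The first order formulas for
resonant zones, \cite[Theorem 3.4]{GKZ}, are a separate result and are not treated
here.
\end{remark}

\subsection{Steps of the proof and plan of the paper}

\begin{itemize}
\item We choose a non-symplectic chart in which $\rho=xy$, and average the
perturbation modulo terms cubic in $(\eps,\rho)$ (Section \ref{sec:nf}).
\item We integrate the averaged equations past the saddle (Section \ref{sec:pass}).
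\item The chart covers $\Omega^\sg$ twice, so the averaging transformation has two
branches there. Taylor's formula for their quotient gives $M_1^\sg$ and $M_2^\sg$
(Section \ref{sec:glue}).
\end{itemize}
The division into normalization, transition and gluing, with a chart that overlaps
itself along the loops, is Treschev's \cite{Tre}. Averaging twice, with $xy$
counted as a quantity of order $\eps$, comes from \cite{GKZ}. Measuring the
distance to the separatrix by the unperturbed energy is standard in Melnikov
theory, see for instance \cite{GL}. The contribution of this paper is that the
whole scheme can be run modulo powers of that energy, with no normal form for
$H_0$.

\section{Normal forms}\label{sec:nf}

Let $\UU$ be a neighbourhood of $\NR_\beta$ on which $|k\cdot(\nu,1)|>\beta/2$ for
$k\in\mathcal K\setminus\{0\}$. We work with $I\in\UU$, $(\theta,t)\in\T^{n+1}$ and
$(x,y)$ in the cross
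\[
\Pi=\{|x|<R,\ |y|<R,\ |xy|<\delta\}.
\]
Domains are shrunk slightly, finitely many times, without comment. Thus $C^m$
functions have finite $C^m$ norms, and maps close to the identity can be composed.

\subsection{A division lemma}

Put $D=y\pa_y-x\pa_x$ and $\LL_0=\pa_t+\nu(I)\cdot\pa_\theta+\la(I)D$.

\begin{lemma}\label{lem:div}
Let $F(I,\theta,x,y,t)$ be $C^m$, $2\le m\le s+5$, with harmonics in $\mathcal K$.
Let $\bar F(I)$ be its mean over $(\theta,t)$ at $x=y=0$. Then
\[
F=\bar F+\LL_0W+xy\,G,\qquad W,\ DW\in C^{m-1},\quad G\in C^{m-2},
\]
where $W$ and $G$ have only the harmonics of $F$, and $\bar W=0$.
\end{lemma}

\begin{proof}
Take one harmonic $F_k(I,x,y)e^{2\pi ik\cdot(\theta,t)}$. On its coefficient $\LL_0$
acts as $\la(i\varpi+D)$, where $\varpi=2\pi k\cdot(\nu,1)/\la$. By Taylor's formula,
\[
F_k=f_0(I)+xf_1(I,x)+yf_2(I,y)+xy\,G_k,\qquad f_1,f_2\in C^{m-1},\quad G_k\in C^{m-2}.
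\]
Define
\[
\la W_k=\frac{f_0}{i\varpi}-x\int_0^1f_1(I,ux)\,u^{-i\varpi}du
+y\int_0^1f_2(I,uy)\,u^{i\varpi}du .
\]
An integration by parts gives $\la(i\varpi+D)W_k=f_0+xf_1+yf_2$. For $k=0$ we have
$f_0=\bar F$, and we omit this term from both formulas. Derivatives of
$u^{\pm i\varpi}$ in $I$ produce only powers of $\log u$, which are integrable. So
$W_k\in C^{m-1}$, and then $DW_k\in C^{m-1}$ by the equation. Opposite harmonics
give conjugate terms, so $W$ and $G$ are real.
\end{proof}

These are the integrals along characteristics of \cite{Tre,GKZ}, with the
coefficients frozen at $xy=0$. For $k=0$ the lemma is the first step of a
decomposition due to Guillemin and Schaeffer \cite{GS} and to Colin de Verdi\`ere
and Vey \cite{CV}.

\subsection{Morse coordinates along the separatrices}

\begin{lemma}\label{lem:chart}
For every $R$ there are $\delta>0$ and a $C^{s+1}$ local diffeomorphism
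\[
(I,\theta,x,y)\longmapsto(I,\varphi,p,q)=\big(I,\ \theta+V(I,x,y),\ \pi(I,x,y)\big)
\]
defined on $\UU\times\T^n\times\Pi$, with $V=0$ and $\pi=0$ at $x=y=0$, in which
\begin{equation}\label{eq:X0}
\rho=xy,\qquad X_{H_0}=(\nu+\rho\,\alpha_1)\cdot\pa_\theta+(\la+\rho\,\alpha_2)D .
\end{equation}
Here $\alpha_1,\alpha_2$ are $C^s$ functions of $(I,x,y)$.
\end{lemma}

\begin{proof}
Let $X$ be the $(p,q)$ part of $X_{H_0}$, with $I$ as a parameter.

\emph{Near the saddle.} By Taylor's formula, $\rho$ is an indefinite quadratic form
in $(p,q)$ whose coefficients are $C^{s+5}$ functions of $(I,p,q)$. Factoring it
gives $C^{s+5}$ local coordinates with $\rho=xy$. This is the Morse lemma. The
factors are unique if the linear form $y$ has norm one and $\gamma^+$ leaves along
the positive $y$-axis, so they are defined for all $I$ at once. In these
coordinates $X=\ell D$, where $\ell=\la\{y,x\}$ is $C^{s+4}$ and equals $\la$ at the
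saddle.

Lemma \ref{lem:div}, on a small square, gives $\la-\la^2/\ell=\la DU+\rho\,G$.
Replace $(x,y)$ by $(xe^U,ye^{-U})$. The product $xy$ does not change, and $\ell$ is
replaced by
\[
\ell\,(1-DU)=\la+\rho\,\alpha_2,\qquad \alpha_2=\ell\,G/\la\in C^{s+2}.
\]
Let $\pi$ be the inverse of this chart.

\emph{Along the loops.} Extend $\alpha_2$ to all $(p,q)$ by a cut-off. The field
$Y=\la X/(\la+\rho\,\alpha_2)$ is defined near the loops, preserves $\rho$, and
equals $\la D$ on a small square around the saddle. Each orbit of $\la D$ with
$|xy|$ small meets this square in one interval of time. So, for small $\delta$, the
rule $\pi\circ e^{t\la D}=e^{tY}\circ\pi$ extends $\pi$ unambiguously to a $C^{s+2}$
local diffeomorphism on $\Pi$. The identities $\rho=xy$ and
$X=(\la+\rho\,\alpha_2)D$ persist.

\emph{The angles.} Lemma \ref{lem:div} on $\Pi$ gives
$\dot\varphi=(\pa_IH_0)\circ\pi=\nu+\la DV+\rho\,G'$, with $V\in C^{s+1}$ and
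$G'\in C^s$. Then $\theta=\varphi-V$ satisfies
$\dot\theta=\nu+\rho\,(G'-\alpha_2DV)$.
\end{proof}

We pull $\omega$ and $H_\eps$ back to this chart. The formula for $\omega$ is never
needed. It is invariant under translations of $\theta$, so harmonics add under
Poisson brackets.

Let $\LL=\pa_t+X_{H_0}=\LL_0+\rho\,(\alpha_1\cdot\pa_\theta+\alpha_2D)$, and let
$A=(I,H_0)$. Subtract $\alpha_1\cdot\pa_\theta W+\alpha_2DW$ from $G$ in Lemma
\ref{lem:div}. Derivatives of a trigonometric polynomial in $(\theta,t)$ cost no
regularity, so for $m\le s$ we obtain
\begin{equation}\label{eq:div}
F=\bar F+\LL W+\rho\,G,\qquad W,\ \LL W,\ \{A,W\}\in C^{m-1},\quad G\in C^{m-2},
\end{equation}
again without new harmonics.

\subsection{Averaging near the separatrices}

We write $\OO_j[m]$ for a homogeneous polynomial of degree $j$ in $(\eps,\rho)$ whose
coefficients are functions bounded in $C^m$ uniformly in $\eps$.

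Let $\phi_Z^u$ be the flow of $X_Z$ with $t$ frozen, and $\phi_Z=\phi_Z^1$. The
substitution $\phi_Z$ transforms a Hamiltonian $H_0+P$ into
\begin{equation}\label{eq:Lie}
H_0+P\circ\phi_Z-\int_0^1(\LL Z)\circ\phi_Z^u\,du .
\end{equation}
Indeed, if $I_0$ is conjugate to $t$, then $\{I_0+H_0,Z\}=-\LL Z$ in the extended
phase space.

\begin{lemma}\label{lem:nf}
There are functions $W_1,W_2,W_3$, independent of $\eps$, with
$W_j,\{A,W_j\}\in C^{s-3}$, such that the $C^{s-4}$ canonical substitution
\[
\Psi=\phi_{\eps W_1}\circ\phi_Z,\qquad Z=\eps\rho\,W_2+\eps^2W_3,
\]
transforms $H_\eps$ into
\[
K=H_0+N+\OO_3[s-4],\qquad N=\eps N_1(I)+\eps\rho\,N_2(I)+\eps^2N_3(I),\quad N_j\in C^{s-2}.
\]
\end{lemma}

\begin{proof}
Let $F=H_1|_{\eps=0}$. By \eqref{eq:div}, $F=N_1+\LL W_1+\rho\,G_1$ with
$W_1,\LL W_1\in C^{s-1}$ and $G_1\in C^{s-2}$. By \eqref{eq:Lie}, $\phi_{\eps W_1}$
transforms $H_\eps$ into $H_0+\eps P$, where $P$ is $C^{s-2}$ in all variables, $\eps$
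included. Taylor's formula in $\eps$ gives
\[
P=N_1+\rho\,G_1+\eps Q+\OO_{C^{s-4}}(\eps^2),\qquad
Q=\pa_\eps H_1|_{\eps=0}+\{F-\tfrac12\LL W_1,W_1\}.
\]
Both $G_1$ and $Q$ are $C^{s-2}$ and have harmonics in $\mathcal K$. Apply
\eqref{eq:div} to each:
\[
G_1=N_2+\LL W_2+\rho\,G_2,\qquad Q=N_3+\LL W_3+\rho\,G_3 .
\]
Since $\LL\rho=0$, this says that $\eps P=N+\LL Z+P_3$ with $P_3=\OO_3[s-4]$.

Now substitute $\phi_Z$. Differentiating $(N+u\LL Z)\circ\phi_Z^u$ in $u$, we rewrite
\eqref{eq:Lie} as
\[
K=H_0+N+\int_0^1\{N+u\LL Z,\,Z\}\circ\phi_Z^u\,du+P_3\circ\phi_Z .
\]
The bracket has the form $\eps^2\{N_1+\rho\,b+\eps b',\ \rho\,W_2+\eps W_3\}$ with
$b,b'\in C^{s-3}$. Because $\{N_1,\rho\}=\{\rho,\rho\}=0$, the Leibniz rule leaves one
more factor $\rho$ or $\eps$ in every term. So the bracket is $\OO_3[s-4]$.
Composition with $\phi_Z^u$ preserves this class, because
$\phi_Z^u=\mathrm{id}+\OO_{C^{s-4}}(\eps)$ and hence
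$\rho\circ\phi_Z^u=\rho+\OO_{C^{s-4}}(\eps)$.
\end{proof}

\section{Transition near the saddle}\label{sec:pass}

Fix $C>1$, and let $\mathcal R$ be the part of the chart where
$C^{-1}\eps^2<|\rho|<C\eps$.

\begin{lemma}\label{lem:pass}
If an orbit of $K$ stays in $\mathcal R$ for $0\le t\le\bar t$, and $\bar t\le CL$, then
\begin{align*}
I(\bar t\,)&=I+\OO^*(\eps^3L),&
\theta(\bar t\,)&=\theta+\nu(I)\bar t+\OO^*(\eps L),\\
\rho(\bar t\,)&=\rho+\OO^*(\eps^3),&
\log|y(\bar t\,)|&=\log|y|+\la(I)\bar t+\OO^*(\eps L).
\end{align*}
Here $\OO^*$ refers to derivatives with respect to the initial values
$(LI,\theta,\log|\rho|,\log|y|)$.
\end{lemma}

\begin{proof}
Since $H_0=E+\la\rho$, formula \eqref{eq:X0} shows that $X_\rho$ is a combination of
$\pa_\theta$ and $D$. By Lemma \ref{lem:nf} and the Leibniz rule,
\[
X_K=\big(\nu+\OO_1[s-5]\big)\cdot\pa_\theta+\big(\la+\OO_1[s-5]\big)D+\OO_3[s-5].
\]
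As $D\rho=0$, we have $\dot\rho=x\,\OO_3[s-5]+y\,\OO_3[s-5]$.

Use $(LI,\theta,\log|\rho|,\log|y|)$ as coordinates in each quadrant. Every derivative
of $x$, $y$ or $\rho^{\pm1}$ is then bounded by the modulus of the function itself.
In $\mathcal R$ we have $\rho=\OO(\eps)$, while $1/\rho$ and $1/y=x/\rho$ are
$\OO(\eps^{-2})$. Therefore, with $s-5$ derivatives,
\begin{equation}\label{eq:ode}
\dot I=\OO(\eps^3),\qquad \dot\theta=\nu(I)+\OO(\eps),\qquad
\frac{d}{dt}\log|\rho|=\OO(\eps),\qquad \frac{d}{dt}\log|y|=\la(I)+\OO(\eps).
\end{equation}
In these coordinates all derivatives of the vector field of orders $1,\dots,s-5$
are $\OO(1/L)$, and the time is at most $CL$. By Gronwall's inequality for the
variational equations, the derivatives of the flow of these orders are bounded. So
\eqref{eq:ode} can be integrated together with its derivatives. This gives the
formula for $I$, and then those for $\theta$ and $\log|y|$.

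Finally, $\dot\rho$ and its derivatives are $\OO\big(\eps^3(|x|+|y|)\big)$. By
\eqref{eq:ode}, $|y|$ grows and $|x|=|\rho/y|$ decays at an exponential rate at least
$\frac12\inf\la$. Both stay below $R$, so $\int_0^{\bar t}(|x|+|y|)\,dt$ is bounded.
\end{proof}

\section{The gluing maps}\label{sec:glue}

\subsection{The unperturbed system}

The unperturbed flow is linear on the axes, and $\pi$ traces each loop twice:
\begin{equation}\label{eq:loop}
\gamma^\sg(I,t)=\pi\big(I,0,\sg e^{\la t}\big)
=\pi\big(I,\pm e^{-\la t}/\kappa^\sg,0\big).
\end{equation}
The first equality fixes the origin of time. The constant in the second is
$\kappa^\sg$ because $\{y,x\}=1$ at the saddle. Thus, for large $R$, the set
$\Omega^\sg$ has two lifts to the chart: an \emph{outgoing} one along the $y$-axis
and an \emph{incoming} one along the $x$-axis.

On both axes $\dot V=\pa_IH_0-\nu$, and $V=0$ at the saddle. Hence $V=\chi^\sg$ on the
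outgoing lift of the loop and $V=\chi^\sg-\mu^\sg$ on the incoming one. This and
\eqref{eq:loop} also show that $\kappa^\sg$, $\mu^\sg$ and $\Phi^\sg$ are $C^s$.

\begin{lemma}\label{lem:box}
There are $C^s$ canonical coordinates $(\eta,\xi,h,\tau)$ on $\Omega^\sg$ in which the
first two assertions of Theorem \ref{thm:main} hold with no error. Up to terms of
the form $\rho$ times a $C^{s-1}$ function, the two lifts are given by
\begin{align}
\theta&=\xi+\nu\tau,&\log|y|&=\la\tau&&\text{(outgoing)},\label{eq:out}\\
\theta&=\xi+\nu\tau+\mu^\sg,&\log|x|&=-\la\tau-\log\kappa^\sg&&\text{(incoming)}.\label{eq:in}
\end{align}
\end{lemma}

\begin{proof}
On $\{x=0\}$ the flow of $H_0-E(I)$ is $(I,\theta,y)\mapsto(I,\theta,e^{\la t}y)$, and it
preserves $\omega$. Letting $t\to-\infty$ gives $\omega|_{x=0}=dI\wedge d\theta$.

Work in the outgoing lift. Let $\tau(I,p,q)$ be the unperturbed time elapsed since
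crossing $\{y=\sg\}$, so that $\{\tau,H_0-E\}=1$. The flows of $\tau$ and $H_0-E$
commute and preserve $I$. Extend $\theta$ from $\{\tau=H_0-E=0\}$ to a function
$\vartheta$ invariant under both flows. As in the proof of Darboux's theorem
\cite[\S43]{Arn},
\[
\omega=dI\wedge d\vartheta+d(H_0-E)\wedge d\tau .
\]
Put $\eta=I$, $h=H_0$ and $\xi=\vartheta-\nu\tau$. Since $dI\wedge d\nu=0$, these
coordinates are canonical. The construction commutes with translations of
$\varphi$, so $f=\vartheta-\varphi$ depends only on $(I,p,q)$. On the loop,
$\vartheta=\varphi-\chi^\sg$. Together with \eqref{eq:loop} and the values of $V$, this
proves \eqref{eq:out} and \eqref{eq:in} at $\rho=0$, which is enough.
\end{proof}

\subsection{The perturbed system}

Through the two lifts, the map $\Psi$ at $t=0$ defines two canonical maps
$\Psi^\out$ and $\Psi^\inn$ on $\Omega^\sg$. Both are $\mathrm{id}+\OO_{C^{s-4}}(\eps)$.
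\emph{The coordinates of a point $z$ in Theorem \ref{thm:main} are defined to be the
coordinates of $(\Psi^\out)^{-1}(z)$ in Lemma \ref{lem:box}.} The first two
assertions of the theorem follow at once.

Since $\Psi$ has period one in $t$, the separatrix map is now computed as follows.
Apply the gluing map
\[
\GG=(\Psi^\inn)^{-1}\circ\Psi^\out=\mathrm{id}+\OO_{C^{s-4}}(\eps),
\]
take the incoming lift, follow the flow of $K$ for time $\bar t$, and read the
result in an outgoing lift. Write $A=(\eta,h)$ and $A'=(\eta',h')=A\circ\GG$. As $\GG$
is close to the identity, $(\eta',\xi,h',\tau)$ are also coordinates on $\Omega^\sg$.

\begin{lemma}\label{lem:glue}
There are $M_1^\sg\in C^{s-3}$ and $M_2^\sg\in C^{s-4}$, independent of $\eps$, such that
\[
A'=A-\eps M_1^\sg(\eta',\xi,h',\tau)+\eps^2M_2^\sg(\eta',\xi,h',\tau)+\OO_{C^{s-5}}(\eps^3).
\]
Moreover $M_1^\sg=(\pa_\xi S,\pa_\tau S)$, where
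$S=(W_1+\rho W_2)^\out-(W_1+\rho W_2)^\inn$ at $t=0$.
\end{lemma}

\begin{proof}
The map $\GG$ is a composition of four maps $\phi=\phi_{\eps Z_1+\eps^2Z_2}$, with
$Z_j$ and $\{A,Z_j\}$ in $C^{s-3}$. Consider a function of the form
\begin{equation}\label{eq:form}
A+\eps B_1+\eps^2B_2+\OO_{C^{s-5}}(\eps^3),\qquad B_1\in C^{s-3},\quad B_2\in C^{s-4}.
\end{equation}
Expand $A$, $B_1$, $B_2$ along the flow to orders two, one and zero respectively. The
integral remainders are $C^{s-5}$. So composition with $\phi$ preserves the form
\eqref{eq:form}, and replaces $B_1$ and $B_2$ by
\[
B_1+\{A,Z_1\}\qquad\text{and}\qquad
B_2+\{B_1,Z_1\}+\tfrac12\{\{A,Z_1\},Z_1\}+\{A,Z_2\}.
\]
Starting from $A$, after four steps we find that $A'$ has the form \eqref{eq:form},
with $B_1=\{A,S\}=-(\pa_\xi S,\pa_\tau S)$. In particular
$A=A'-\eps B_1(\eta',\xi,h',\tau)+\OO_{C^{s-5}}(\eps^2)$. Inserting this in the
arguments of $B_1$ and $B_2$ proves the lemma, with $M_1^\sg=-B_1$ and
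$M_2^\sg=B_2-(\pa_AB_1)B_1$.
\end{proof}

\section{The separatrix map away from resonances}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Only the third assertion remains. Fix data satisfying \eqref{eq:domain}, so that
$\bar t=\OO(L)$. Let $\mathcal B$ be the unit ball around these data in the variables
\eqref{eq:zeta}, with the sign of $\rho$ fixed. On $\mathcal B$ the quantity
$\la(\eta)\bar t$ varies by $\OO(1)$. So the inequalities in \eqref{eq:domain} hold on
$\mathcal B$, with $\rho$ for $w$ and with a smaller constant that depends only on $c$
and $H_0$.

Parametrize initial points by $\zeta'=\zeta(\eta',\xi,h',\tau)\in\mathcal B$, and put
$\rho'=\rho(\eta',h')$. For the moment $\OO^*$ refers to $\zeta'$, and
$\nu,\la,\mu^\sg,\kappa^\sg$ are evaluated at $\eta'$. By \eqref{eq:in} and $y=\rho/x$,
the orbit of $K$ starts at $I=\eta'$, $\rho=\rho'$ and
\[
\theta=\xi+\nu\tau+\mu^\sg+\OO^*(\eps),\qquad
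\log|y|=\log|\kappa^\sg\rho'|+\la\tau+\OO^*(\eps).
\]
For $t\le\bar t$, as long as the orbit stays in $\mathcal R$, Lemma \ref{lem:pass}
shows that $I$ and $\log|\rho|$ move by $o(1)$ and that
\begin{equation}\label{eq:end}
\begin{aligned}
\theta(t)&=\xi+\mu^\sg+\nu\,(\tau+t)+\OO^*(\eps L),\\
\log|y(t)|&=\log|\kappa^\sg\rho'|+\la\,(\tau+t)+\OO^*(\eps L).
\end{aligned}
\end{equation}
Recall that $|x|$ decreases and $|y|$ increases. The main terms of $\log|x(0)|$ and
$\log|y(\bar t\,)|$ are bounded in terms of $c$ and $H_0$ alone. So we can choose
$\tau_0$, $R$ and $C$ in advance such that, for small $\eps$, the orbit cannot leave
$\mathcal R$ before time $\bar t$ and ends in the outgoing lift of $\Omega^{\sg^*}$,
where $\sg^*=\operatorname{sgn}y$. Its final actions satisfy
\begin{equation}\label{eq:drift}
\eta^*=\eta'+\OO^*(\eps^3L),\qquad \rho^*:=\rho(\eta^*,h^*)=\rho'+\OO^*(\eps^3).
\end{equation}

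Since $1/\rho'=\OO^*(\eps^{-2})$, we get $\log|\rho^*|=\log|\rho'|+\OO^*(\eps)$. Thus the
map $\zeta'\mapsto\zeta(\eta^*,\xi,h^*,\tau)$ is $\OO(\eps)$-close to the identity in
$C^{s-5}(\mathcal B)$, and $s-5\ge1$. The centre of $\mathcal B$ therefore has exactly
one preimage in $\mathcal B$, and $\OO^*$ means the same in both sets of variables.
Any passage with the prescribed data has $\zeta'\in\mathcal B$, as one sees by
integrating \eqref{eq:ode} backwards from its endpoint. This proves existence and
uniqueness.

\emph{Actions.} From $h=E+\la\rho$ and \eqref{eq:drift},
\[
h^*-h'=\nu(\eta^*)\cdot(\eta^*-\eta')+\OO^*(\eps^3).
\]
Replacing $(\eta',h')$ by $(\eta^*,h^*)$ in the arguments of $M_i^\sg$ in Lemma
\ref{lem:glue} costs $\OO^*(\eps^4L)$. Hence
$(\mathbf R^\eta,\mathbf R^h)=(\eta^*-\eta',h^*-h')+\OO^*(\eps^3)$, which gives
\eqref{eq:rem}.

\emph{Angles.} Compare \eqref{eq:end} at $t=\bar t$ with \eqref{eq:out}, and use
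\eqref{eq:drift} to replace $(\eta',\rho')$ by $(\eta^*,\rho^*)$. This gives
\[
\tau^*=\tau+\bar t+\frac1\la\log|\kappa^\sg\rho^*|+\OO^*(\eps L),\qquad
\xi^*=\xi+\mu^\sg-\frac\nu\la\log|\kappa^\sg\rho^*|+\OO^*(\eps L).
\]
By $w=\rho+\OO(\rho^2)$ and \eqref{eq:Phi}, the following hold up to errors
$\OO^*(\eps)$:
\[
\log|w|+\pa_2\Phi^\sg(\eta^*,w)=\log|\kappa^\sg\rho^*|,\qquad
\pa_hw=\frac1\la,\qquad \pa_\eta w=-\frac\nu\la,\qquad \pa_1\Phi^\sg(\eta,w)=\mu^\sg .
\]
As $\log|\kappa^\sg\rho^*|=\OO^*(L)$, the stated formulas for $\xi^*$ and $\tau^*$ follow.
\end{proof}

It remains to identify the first order term. Let $F=H_1|_{\eps=0}$ and
$\Gamma^\sg(t)=(\eta,\xi+\nu t+\chi^\sg(\eta,t),\gamma^\sg(\eta,t))$. Let
$W^0(I,\varphi,t)$ be the solution with zero mean of
$(\pa_t+\nu\cdot\pa_\varphi)W^0=F|_{p=q=0}-\bar F$. Put
\begin{multline*}
\Theta^\sg(\eta,\xi,\tau)=\lim_{T\to\infty}\Big[\int_{-T}^T
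\big(F(\Gamma^\sg(t),t-\tau)-\bar F(\eta)\big)\,dt\\
+W^0(\eta,\xi-\nu T,-T-\tau)-W^0(\eta,\xi+\mu^\sg+\nu T,T-\tau)\Big].
\end{multline*}
Up to the sign convention this is Treschev's splitting potential. For $\mu^\sg=0$
it is the Melnikov integral.

\begin{lemma}
$M_1^\sg=(\pa_\xi\Theta^\sg,\pa_\tau\Theta^\sg)+\OO(w)$.
\end{lemma}

\begin{proof}
The unperturbed orbit that starts at $(\eta,\xi,E(\eta),\tau)$ is at $\Gamma^\sg(t)$ at
time $t-\tau$. Along it $\rho=0$, so both branches of $W_1$ have time derivative
$F-\bar F$. Since $W_1|_{x=y=0}=W^0$, the outgoing branch is asymptotic to $W^0$ in
the past, and the incoming branch is asymptotic to $W^0$ in the future. Hence
$S=W_1^\out-W_1^\inn=\Theta^\sg$ at $\rho=0$. Now apply Lemma \ref{lem:glue}.
\end{proof}

\appendix
\section{The amendments to the original statement}\label{sec:app}

We justify items 2--4 of Remark \ref{rem:compare}. Nothing here is used in the
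proof of Theorem \ref{thm:main}.

\paragraph{The size of $f$.} For $\eps=0$ the statement in \cite{GKZ} requires
$h=H_0+\OO(\rho^2)$. So on a loop the flow is $\pa_\tau$, and
$\dot f=\nu-\pa_IH_0$ there. Thus $f=\OO(w)$ forces $\chi^\sg\equiv0$. By
\eqref{eq:Phi} this fails, for instance, when the area of the loop depends on $I$.

\medskip
In the two examples below $n=1$ and $H_0=\nu I+H_*(p,q)$, with $\nu$ constant,
$H_*(0,0)=0$ and $\la=1$. We take $c$ and $\beta$ small, $w=\rho$, and the sign of $w$
for which $\sg^*=\sg$. We allow \emph{any} canonical coordinates that are
$\OO(\eps)$-close in $C^1$ to those of Lemma \ref{lem:box} and in which the formulas
of Theorem \ref{thm:main} hold. The $M_i^\sg$ may even depend on $\eps$, provided
they are bounded in $C^2$.

\paragraph{The logarithm and the weight.} Let $\nu=2$ and
$H_1=I\cos2\pi t+\cos2\pi\varphi$. Every $I$ is non-resonant. We have
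$2\pi\varphi(t)=2\pi\varphi(0)+4\pi t+\eps\sin2\pi t$, so the time one map fixes
$\varphi$ and adds to $I$ the quantity
\[
2\pi\eps\int_0^1\sin2\pi\varphi(t)\,dt=\Big(\frac\pi4\eps^3+\OO(\eps^5)\Big)\sin2\pi\varphi(0).
\]
Fix $\eta^*$, $\xi=\frac14$ and $\tau=0$. Choose $1<b_1<b_2<b_3<1+a$, and let
$\bar t_j=\lfloor b_jL\rfloor$. The function $H_*$ is conserved. So, by the formula
for $\tau^*$ and the intermediate value theorem, there is $w_j$ with
$|w_j|\asymp\eps^{b_j}$ for which $(p,q)$ returns exactly to its initial value at
time $\bar t_j$. On that orbit only $I$ has changed, and therefore
\[
h^*-h=\Big(\frac\pi2b_j+o(1)\Big)\eps^3L .
\]
On the other hand, $-\eps M_1^{\sg,h}+\eps^2M_2^{\sg,h}$ is an affine function of $w$
up to $\OO(\eps^3)$. The increment of an affine function from $w_3$ to $w_2$ is $o(1)$
times its increment from $w_3$ to $w_1$. Both increments of $h^*-h$ have order
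$\eps^3L$. So $\mathbf R^h$ oscillates by at least a constant times $\eps^3L$ on an
interval of $w$ of length $\OO(\eps)$. Hence $\mathbf R^h$ is not $\OO(\eps^3)$, and
$\pa_{h^*}\mathbf R^h$ is not $\OO(\eps^3L)$ if $\mathbf R^h$ is regarded, as in
\cite{GKZ}, as a function of the coordinates alone.

A weight is needed even if each value of $\bar t$ is treated separately. Take
$H_1=H_*^2$, with $H_*=pq$ near the saddle. Then $H_*$ is conserved and the
exponent at the saddle is $1$ for every $\eps$, but on the level $H_*=w$ time runs
faster by the factor $1+2\eps w$. In the coordinates of Lemma \ref{lem:box} this
contributes only $\OO(\eps^2L)$ to $\tau^*$. Replacing $h$ by $h+\eps^3$, which the
statement permits, adds $\eps^3/w$ to the remainder in $\tau^*$, up to sign and
smaller terms. This term is $\OO^*(\eps)$, while its derivative in $h^*$ has order
$\eps^3/w^2$. So unweighted bounds do not even survive a change of the coordinates
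by the size of the remainder in the actions.

\paragraph{The dependence on $\varphi$.} Let $\nu=\frac12$ and
$H_1=I\cos2\pi\varphi$. Suppose that $\vartheta=\xi+\tau/2$ equals
$\varphi+f(I,p,q,\eps)$ exactly. In the canonical variables
$(\eta,\vartheta,h-\eta/2,\tau)$ we then have $\pa I/\pa\eta=\{\vartheta,I\}=1$. So
$I-\eta=\psi(\vartheta,h-\eta/2,\tau)$, with $\psi=\OO_{C^1}(\eps)$.

Take $\xi=\tau=0$ and $\kappa^\sg|w|=e^{-\bar t}$, so that $\tau^*=o(1)$ and
$\vartheta^*=\bar t/2+o(1)$. Since $I(1+2\eps\cos2\pi\varphi)$ is conserved,
\[
\eta^*-\eta=
\begin{cases}
o(\eps),&\bar t\text{ even},\\
4\eps\eta^*-\psi(\frac12,0,0)+\psi(0,0,0)+o(\eps),&\bar t\text{ odd}.
\end{cases}
\]
By the formula for $\eta^*$, these two values differ by $\OO(\eps^2)$. This cannot
hold for two different values of $\eta^*$.

\end{document}
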